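# Primeness of arc algebras: cones, reduced germs and all fat points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pogudin proved that the differential algebra $k\{x\}/[x^2]$ is prime. We determine exactly which fat points, in any number of variables, have a prime arc algebra. We also prove that $k\{x_1,\dots,x_n\}/[I]$ is prime for every proper weighted homogeneous ideal $I$, with a sharp bound independent of $I$, and that the arc algebra of every reduced germ is prime.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero. Algebras are commutative and unital unless stated otherwise. A nonzero differential algebra is **prime** if the product of any two nonzero differential ideals is nonzero. Equivalently, for all nonzero $f,g$ there is an $N$ with $f^{(N)}g\ne0$ [PR, Proposition 4].

The **arc algebra** of $A=k[x_1,\dots,x_n]/I$ is
$$A_\infty=k\{x_1,\dots,x_n\}/[I],$$
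where $[I]$ is the differential ideal generated by $I$. Every homomorphism from $A$ to a differential algebra extends uniquely to a differential homomorphism on $A_\infty$. This property defines $A_\infty$ for any $A$, compatibly with localization and extension of the ground field. The algebra $A_\infty$ is graded by **weight**, where $a^{(j)}$ has weight $j$ for $a\in A$. Its weight zero part is $A$.

A **fat point** is a finite-dimensional local algebra $(A,\mathfrak m)$ with residue field $k$. A **positively graded** algebra is a finitely generated algebra $\bigoplus_{i\ge0}G_i$ with $G_0=k$.

### Previous results

Pogudin [P] proved that the maximal ideal of $k\{x\}/[x^2]$ is a prime differential nilalgebra, and that its ring of differential operators is prime and nil. He embeds $k\{x\}/[x^m]$ in a Grassmann algebra, so his argument covers all fat points on a line. The structure of these algebras, and of the arcs of double points in several variables, is studied further in [AP1, AP2].

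Other cases follow from vertex algebra theory. Certain arc algebras, such as those of $x^m$ and of various quadratic ideals, are principal subspaces of affine or lattice vertex algebras [FS, AKS, Li]. When the ambient vertex operator algebra is simple, primeness follows from [DL, Proposition 11.9]. Kolchin's irreducibility theorem [Ko] applies to every domain $A$, but it concerns only the quotient of $A_\infty$ by its nilradical. I know of no earlier primeness theorem for general homogeneous ideals, fat points or reduced germs.

### New results

**Theorem A.** *Give each $x_i$ and its derivatives a positive integer degree $d_i$. Let $I\subsetneq k[x_1,\dots,x_n]$ be a homogeneous ideal. If $f,g\notin[I]$, then*
$$f^{(N)}g\notin[I]\qquad\text{for some }N\le2\deg f\cdot\deg g.$$
*In particular, the arc algebra of every positively graded algebra is prime. For $I=(x^2)$ and $\deg x=1$, the bound is attained for every pair of degrees.*

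We prove a more general version, for ideals whose generators involve derivatives (Theorem 2.1).

Without a grading, primeness can fail, and we identify the only obstruction. Let $(A,\mathfrak m)$ be a fat point, and let $d:A\to\Omega=\Omega_{A/k}$ be the universal derivation. Call an ideal $\mathfrak b$ **horizontal** if $d\mathfrak b\subset\mathfrak b\Omega$. The descending chain of ideals
$$\mathfrak n_0=\mathfrak m,\qquad \mathfrak n_{i+1}=\{a\in\mathfrak n_i: da\in\mathfrak n_i\Omega\}$$
stabilizes within $\dim_kA$ steps. Its stable value $\mathfrak n=\mathfrak n(A)$ is the largest proper horizontal ideal. Thus $\mathfrak n$ is computable by linear algebra.

**Theorem B.** *For every fat point $A$, the ideal $\mathfrak nA_\infty$ is a nilpotent differential ideal, and $A_\infty/\mathfrak nA_\infty$ is prime. The following are equivalent:*

1. *$A_\infty$ is prime;*
2. *$A_\infty$ has no nonzero nilpotent differential ideal;*
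3. *$\mathfrak n(A)=0$;*
4. *$A$ embeds in a positively graded fat point.*

**Theorem C.** *If $A$ is the local ring at any point of a reduced scheme of finite type over $k$, then $A_\infty$ is prime.*

In Theorem C the germ may be reducible, and all nilpotents of $A_\infty$ are retained.

Section 7 gives three consequences. Every fat point other than $k$ yields a prime differential nilalgebra. The arc closure of de Fernex, Ein and Ishii is computed for all fat points. Finally, the arc algebra of a Milnor algebra is prime exactly when the singularity is quasi-homogeneous.

The generating series used below come from Feigin and Stoyanovsky [FS]. The coproduct in Section 2 is dual to a shuffle product of the kind used by Feigin–Odesskii and Kontsevich–Soibelman. For principal free vertex algebras, such a coproduct was studied by Dotsenko and Mozgovoy [DM]. No results of those papers are needed in our proofs.

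## 2. The graded case

In any differential algebra, write
$$f(z)=e^{z\partial}f=\sum_{j\ge0}f^{(j)}z^j/j!,\qquad m_z(f\otimes g)=f(z)g.$$
Linear maps are applied to power series coefficientwise.

Let $P=k\{x_1,\dots,x_n\}=\bigoplus_pP_p$ be graded by $\deg x_i^{(j)}=d_i$. For $\psi\in k[t]$, define a derivation $D_\psi$ of $P$ by
$$D_\psi x_i(z)=d_i\psi(z)x_i(z),$$
and put $D_j=D_{t^j}$. These derivations commute and preserve degree. The derivation $D_0$ acts on $P_p$ as $p$, and $D_j$ lowers weight by $j$. Checking on generators gives
$$D_\psi e^{z\partial}=e^{z\partial}D_{\psi(t+z)}.\tag{1}$$

Call a differential ideal **conical** if it is stable under all $D_j$, $j\ge0$. If $F\in k[x_1,\dots,x_n]$ is homogeneous, then $D_\psi F(z)=(\deg F)\psi(z)F(z)$. Hence $[I]$ is conical for homogeneous $I$, and Theorem A follows from the case $h=0$ of the next result.

**Theorem 2.1.** *Let $\mathfrak a\subsetneq P$ be conical, and generated as a differential ideal by polynomials of order at most $h$. Put $e=2h+2$. If $f,g\notin\mathfrak a$, then $f^{(N)}g\notin\mathfrak a$ for some $N\le e\deg f\deg g$. This bound is optimal for every $h$ and every pair of degrees.*

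*Proof.* The ideal $\mathfrak a$ is homogeneous because it is $D_0$-stable. We may therefore take its generators to be homogeneous of positive degree.

**Step 1: a coproduct on $P$.** A *word* is a power series $X_S=\prod_{\alpha\in S}y_\alpha(u_\alpha)$, where $S$ is a finite set, $y_\alpha\in\{x_1,\dots,x_n\}$, and the $u_\alpha$ are independent variables. Put $d_\alpha=\deg y_\alpha$ and $\deg S=\sum d_\alpha$. A linear map on $P$ can be specified by assigning an arbitrary power series to each word, compatibly with relabelling. The derivation $D_j$ multiplies $X_S$ by the power sum $\sum_\alpha d_\alpha u_\alpha^j$.

For disjoint $S,T$ of degrees $p,q$, put
$$\rho_z(S,T)=\prod_{\alpha\in S,\ \beta\in T}(z+u_\alpha-u_\beta)^{ed_\alpha d_\beta}.$$
List each variable $u_\alpha$ with multiplicity $d_\alpha$. By the theorem on symmetric polynomials, $\rho_z(S,T)$ is a polynomial, depending only on $p,q$, in $z$ and the power sums of $S$ and $T$ with $j\geq1$. Substitute $D_j\otimes1$ and $1\otimes D_j$ for these power sums. We obtain an operator
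$$R_{p,q}(z)=z^{epq}+\bigl(\text{terms containing some }D_j\text{ with }j\ge1\bigr)\tag{2}$$
which multiplies $X_S\otimes X_T$ by $\rho_z(S,T)$.

For $\mathbf p=(p_1,\dots,p_r)\in\mathbb Z_{\ge0}^r$ with sum $|\mathbf p|=p$, define $\Delta_{\mathbf p}:P_p\to P_{p_1}\otimes\dots\otimes P_{p_r}$ by
$$\Delta_{\mathbf p}X_S=\sum_{\substack{S=S_1\sqcup\dots\sqcup S_r\\ \deg S_i=p_i}}\ \prod_{i<l}\rho_0(S_i,S_l)\;X_{S_1}\otimes\dots\otimes X_{S_r}.$$
A zero entry of $\mathbf p$ merely inserts a tensor factor $1$. For $f\in P_p$, $g\in P_q$ and $|\mathbf c|=p+q$, we have
$$\Delta_{\mathbf c}(f(z)g)=\sum_{\substack{\mathbf p+\mathbf q=\mathbf c\\|\mathbf p|=p}}m_z\Bigl(\prod_{i\ne l}R^{i,l}_{p_i,q_l}(z)\,(\Delta_{\mathbf p}f\otimes\Delta_{\mathbf q}g)\Bigr).\tag{3}$$
Here $m_z$ is taken in the differential algebra $P^{\otimes r}$. The operator $R^{i,l}$ acts on factor $i$ of $\Delta_{\mathbf p}f$ and factor $l$ of $\Delta_{\mathbf q}g$.

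It suffices to check (3) for $f=X_S$ and $g=X_T$. The operator $e^{z\partial}$ shifts the variables of $S$ by $z$. A partition of $S\sqcup T$ is a pair of partitions, one of $S$ and one of $T$. Factors joining two elements of $S$ give the coefficient in $\Delta_{\mathbf p}X_S$, and likewise for $T$. The mixed factors give $\prod_{i\ne l}\rho_z(S_i,T_l)$, since $e$ is even. This proves (3).

**Step 2: descent to $V=P/\mathfrak a$.** Let $F$ be one of the generators of $\mathfrak a$. It is a linear combination of coefficients of words, taken at monomials whose exponents are all at most $h$. Every monomial of $(u_\alpha-u_\beta)^e$ has an exponent greater than $h$. Hence $\Delta_{\mathbf p}F=0$ if $\mathbf p$ has at least two nonzero entries. Otherwise $\Delta_{\mathbf p}F=1\otimes\dots\otimes F\otimes\dots\otimes1$.

The ideal $\mathfrak a$ is stable under $\partial$ and the $D_j$. So (3) shows that $\Delta_{\mathbf c}(F(z)g)$ vanishes in $V^{\otimes r}[[z]]$. The coefficients of the series $F(z)g$ span $\mathfrak a$. Thus all the maps $\Delta_{\mathbf c}$, and identity (3), descend to $V$.

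**Step 3: passage to a domain.** By taking top homogeneous components in $V$, we may assume $0\ne f\in V_p$ and $0\ne g\in V_q$. The case $pq=0$ is trivial, so let $p,q>0$.

Let $\mathcal S$ be the symmetric algebra of the *vector space* $\bigoplus_{i>0}V_i$. It is a domain. Extend $\partial$ and the $D_\psi$ to derivations of $\mathcal S$. Identity (1) remains valid.

For $r\geq1$, let $\delta_rf\in\mathcal S$ be the image of
$$\frac1{r!}\sum_{\mathbf p\in\mathbb Z_{>0}^r,\ |\mathbf p|=p}\Delta_{\mathbf p}f.$$
This tensor is symmetric, and its summands have distinct multidegrees. Therefore $\delta_rf=0$ if and only if every summand vanishes. We have $\delta_1f=f$, and $\delta_rf=0$ for $r>p$. Choose $r$ and $s$ maximal such that
$$\bar f=\delta_rf\ne0,\qquad\bar g=\delta_sg\ne0.$$

Apply (3) with $\mathbf c\in\mathbb Z_{>0}^{r+s}$. In a nonzero term, $\mathbf p$ has at most $r$ nonzero entries and $\mathbf q$ has at most $s$. Their supports are therefore complementary, of sizes $r$ and $s$. For such a term, the product of the $R^{i,l}$ equals $R_{p,q}(z)$, with the $D_j$ acting on tensors by the Leibniz rule. This is immediate on words. Summing over $\mathbf c$ and the $\binom{r+s}{r}$ choices of supports gives
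$$\delta_{r+s}(f(z)g)=m_z\bigl(R_{p,q}(z)(\bar f\otimes\bar g)\bigr)\quad\text{in }\mathcal S[[z]].\tag{4}$$

**Step 4: isolating $z^{epq}$.** Let $a\ge0$ be maximal such that some product of $a$ operators $D_j$, $j\ge1$, does not kill $\bar f$. It exists because these operators lower weight in $P$. Define $b$ in the same way for $\bar g$.

By polarization, $\psi\mapsto D_\psi^a\bar f$ and $\psi\mapsto D_\psi^b\bar g$ are nonzero polynomial maps on $tk[t]$. Since $k$ is infinite, we can choose $\psi\in tk[t]$ at which both are nonzero.

Put $\psi_z(t)=\psi(t+z)-\psi(z)$. This polynomial is divisible by $t$, and $\psi_0=\psi$. On tensors whose first factor has $D_0$-eigenvalue $p$, identity (1) gives
$$(D_\psi-p\psi(z))\,m_z=m_z\,(D_{\psi_z}\otimes1+1\otimes D_\psi).$$
Any product of more than $a+b$ operators $D_j\otimes1$ or $1\otimes D_j$, with $j\ge1$, kills $\bar f\otimes\bar g$. So (2) and (4) yield
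$$(D_\psi-p\psi(z))^{a+b}\,\delta_{r+s}(f(z)g)=\binom{a+b}{a}z^{epq}\,e^{z\partial}(D_{\psi_z}^a\bar f)\cdot D_\psi^b\bar g.$$
The coefficient of $z^{epq}$ on the right is $\binom{a+b}{a}D_\psi^a\bar f\cdot D_\psi^b\bar g$. It is nonzero because $\mathcal S$ is a domain. The operators on the left commute with multiplication by $z$. Hence $f(z)g$ is not divisible by $z^{epq+1}$, which proves the bound.

**Step 5: optimality.** Let $\deg x=1$ and $\mathfrak a=[x^{(i)}x^{(j)}:0\le i,j\le h]$. The span of these generators is stable under all $D_\psi$, so $\mathfrak a$ is conical by (1).

Evaluation on the word $x(u_1)\cdots x(u_p)$ identifies functionals on the weight $w$ part of $P_p$ with symmetric forms $\Phi(u_1,\dots,u_p)$ of degree $w$. For $p\ge2$, such a functional kills $\mathfrak a$ exactly when
$$\partial_{u_1}^i\partial_{u_2}^j\Phi\big|_{u_1=u_2}=0\qquad(0\le i,j\le h).$$
This says that $(u_1-u_2)^{2h+1}$ divides $\Phi$. By symmetry, it is equivalent to divisibility by $\prod_{i<j}(u_i-u_j)^e$.

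Thus the least weight occurring in $V_p$ is $e\binom p2$. Take nonzero $f\in V_p$ and $g\in V_q$ of least weight. Then $f^{(N)}g\ne0$ forces
$$N\ge e\left(\binom{p+q}2-\binom p2-\binom q2\right)=epq.\qquad\square$$

## 3. Null-homotopic maps that detect modules

Define **homotopy** of homomorphisms $B\to C$ between fat points as the equivalence relation generated by $H|_{t=0}\sim H|_{t=1}$, for homomorphisms $H:B\to C[t]$. It is compatible with composition. A homomorphism is **null-homotopic** if it is homotopic to the trivial map $B\to k\to C$.

**Lemma 3.1.** *For every fat point $A$, there are fat points $E_i$ and null-homotopic maps $\phi_i:A\to E_i$, $i\ge0$, with the following property. If $M$ is a finitely generated $A$-module with $\mathfrak nM=0$, then $M\to E_i\otimes_AM$ is injective for large $i$.*

*Proof.* Let $E_0=k$, with $\phi_0$ the residue map. Inductively, form the trivial square-zero extension
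$$E_{i+1}=E_i\oplus(E_i\otimes_A\Omega),\qquad\phi_{i+1}(a)=(\phi_i(a),1\otimes da).$$
We always regard $E_i$ as an $A$-algebra through $\phi_i$. The homomorphism $a\mapsto(\phi_i(a),\,t\,(1\otimes da))$ shows inductively that $\phi_{i+1}$ is null-homotopic.

The first projection $\pi:E_{i+1}\to E_i$ is $A$-linear. The second projection $\nabla_i:E_{i+1}\to E_i\otimes_A\Omega$ satisfies
$$\nabla_i(av)=a\nabla_iv+\pi(v)\otimes da.\tag{5}$$
Put $E=\varprojlim E_i$. Inverse limits of sequences of finite-dimensional spaces are exact. Using a finite presentation, we get
$$E\otimes_AM=\varprojlim(E_i\otimes_AM)\tag{6}$$
for every finitely generated module $M$.

*The module $E$ has a connection.* Choose a linear functional $L$ on $k^{\mathbb N}$ that kills finitely supported sequences and sends $(1,1,\dots)$ to $1$. Applied in coordinates, $L$ assigns a vector to every sequence in a finite-dimensional space. This operation commutes with linear maps and ignores any finite number of terms.

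Let $v=(v_i)\in E$. For each $j$, apply $L$ to the sequence of images of $\nabla_iv_{i+1}$ in $E_j\otimes_A\Omega$, for $i\ge j$. The results are compatible as $j$ varies. By (6), they define an element $\nabla v\in E\otimes_A\Omega$. The map $\nabla$ is $k$-linear, and (5) gives
$$\nabla(av)=a\nabla v+v\otimes da.$$

*The module $E/\mathfrak nE$ is free over $A/\mathfrak n$.* We adapt the classical proof that a module with a connection is free. Choose elements $\xi_\lambda\in E$ lifting a basis of $E/\mathfrak mE$. We may include $1$ among them, since $E$ maps onto $E_0=k$. They generate $E$ because $\mathfrak m$ is nilpotent.

Let $\mathfrak b\subset\mathfrak m$ be the ideal generated by the coefficients of all finite relations $\sum a_\lambda\xi_\lambda=0$. Then $E/\mathfrak bE$ is free over $A/\mathfrak b$, with basis $(\xi_\lambda)$. Apply $\nabla$ to a relation and reduce modulo $\mathfrak b$. This gives
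$$\sum\xi_\lambda\otimes da_\lambda=0\quad\text{in}\quad E\otimes_A(\Omega/\mathfrak b\Omega)=\bigoplus_\lambda\Omega/\mathfrak b\Omega.$$
So every $da_\lambda$ lies in $\mathfrak b\Omega$. Thus $\mathfrak b$ is horizontal, and $\mathfrak b\subset\mathfrak n$.

It follows that $E/\mathfrak nE$ is free over $A/\mathfrak n$, with $1$ as a basis element. If $\mathfrak nM=0$, the map $M\to E\otimes_AM$ is therefore injective. By (6), the decreasing kernels of $M\to E_i\otimes_AM$ have zero intersection. They are eventually zero because $M$ is finite-dimensional. $\square$

The $E_i$ are an algebraic form of Ehresmann's non-holonomic jets. For $A=k[x]/(x^m)$, the map $\phi_{m-1}$ is $x\mapsto\varepsilon_1+\dots+\varepsilon_{m-1}$ with $\varepsilon_i^2=0$. This is Pogudin's substitution.

## 4. From homotopies to gradings

**Lemma 4.1.** *Let $\phi:B\to C$ be a null-homotopic map of fat points. There are a positively graded fat point $G$ and a homomorphism $\sigma:B\to G$ with $\ker\sigma\subset\ker\phi$.*

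*Proof.* We introduce a weaker form of polynomial homotopy that can be concatenated.

A **bridge** from $\alpha:B\to C$ to $\beta:B\to C$ assigns to all $n\ge0$ and $b_1,\dots,b_n\in\mathfrak m_B$ a polynomial
$$\mu(b_1,z_1;\dots;b_n,z_n)\in C[z_1,\dots,z_n]$$
with coefficients in the ideal $\mathfrak m_C^n$. It must be multilinear in the $b_i$, symmetric in the pairs $(b_i,z_i)$, and equal to $1$ for $n=0$. It must also satisfy
$$\begin{aligned}
\mu(b,z;\tilde b,z;\dots)&=\mu(b\tilde b,z;\dots),\\
\mu(b,0;\dots)&=\alpha(b)\mu(\dots),\\
\mu(b,1;\dots)&=\beta(b)\mu(\dots).
\end{aligned}\tag{7}$$
These polynomials vanish for large $n$. Since $B$ is finite-dimensional, their total degrees have a common bound.

A homomorphism $H:B\to C[t]$ gives the bridge $\prod_iH(b_i)|_{t=z_i}$. The substitution $z_i\mapsto1-z_i$ reverses a bridge.

**Bridges can be concatenated.** Let $\mu$ be a bridge from $\beta$ to $\alpha$, and $\nu$ a bridge from $\beta$ to $\gamma$. We construct one from $\alpha$ to $\gamma$. There is a unique element
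$$W(b_1,\dots,b_n)\in C[u_1,v_1,\dots,u_n,v_n]/(u_1v_1,\dots,u_nv_n)$$
with the following property. For each $S\subset\{1,\dots,n\}$, setting $v_i=0$ for $i\in S$ and $u_i=0$ for $i\notin S$ turns it into
$$\mu\bigl((b_i,u_i)_{i\in S}\bigr)\,\nu\bigl((b_i,v_i)_{i\notin S}\bigr).\tag{8}$$
Indeed, the coefficient of a monomial can be read from any $S$ for which that monomial survives. The answer is independent of $S$, because an index $i$ absent from the monomial contributes the factor $\beta(b_i)$ in either case.

The element $W$ is multilinear and symmetric, with coefficients in $\mathfrak m_C^n$. Checking on the restrictions (8), we find:

- identifying $(u_2,v_2)$ with $(u_1,v_1)$ gives $W(b_1b_2,b_3,\dots,b_n)$;
- setting $(u_1,v_1)=(1,0)$ gives $\alpha(b_1)W(b_2,\dots,b_n)$;
- setting $(u_1,v_1)=(0,1)$ gives $\gamma(b_1)W(b_2,\dots,b_n)$.

Let $K$ bound the total degrees of all the $W$. Define a $C$-linear map $\kappa$ on polynomials of degree at most $K$ by
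$$\kappa\Bigl(\prod_iu_i^{a_i}v_i^{c_i}\Bigr)=\prod_i(1-z_i)^{a_i(K+1-c)}\ \prod_jz_j^{c_j(K+1-a)}\ \prod_{i,j}(z_j-z_i)^{a_ic_j},$$
where $a=\sum a_i$, $c=\sum c_j$ and $0^0=1$. The right side vanishes if some $a_ic_i>0$, so $\kappa$ respects the relations $u_iv_i=0$.

Setting $z_2=z_1$ in this formula corresponds to identifying $(u_2,v_2)$ with $(u_1,v_1)$.

Now set $z_1=0$. If $c_1>0$, the result is zero. If $c_1=0$, the last product contributes $\prod_jz_j^{a_1c_j}$, which replaces $a$ by $a-a_1$ in the middle product. Thus setting $z_1=0$ corresponds to setting $(u_1,v_1)=(1,0)$.

Similarly, setting $z_1=1$ gives zero if $a_1>0$, and otherwise replaces $c$ by $c-c_1$ in the first product. This corresponds to $(u_1,v_1)=(0,1)$.

Hence $\kappa(W)$ is a bridge from $\alpha$ to $\gamma$. In particular, any two homotopic maps are joined by a bridge.

**Construction of $G$.** Let $\mu$ be a bridge from the trivial map to $\phi$. Present $B$ by a basis of $\mathfrak m_B$ and its multiplication table. The defining relations of $B_\infty$ are then the coefficients of $b(z)\tilde b(z)-(b\tilde b)(z)$. By the first identity in (7), there is a linear map $\ell:B_\infty\to C$ with
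$$\ell\bigl(b_1(z_1)\cdots b_n(z_n)\bigr)=\mu(b_1,z_1;\dots;b_n,z_n).$$
It kills $\mathfrak m_BB_\infty$ by the second identity in (7). It also kills all weights greater than some $w$, since the degrees of $\mu$ are bounded. So it factors through
$$G=B_\infty\big/\bigl(\mathfrak m_BB_\infty+(B_\infty)_{>w}\bigr).$$
This is a fat point, positively graded by weight.

In $G[[z]]$, each series $b(z)$ is a polynomial. Evaluation at $z=1$ therefore defines a homomorphism $\sigma:B\to G$. The third identity in (7) gives $\ell\sigma=\phi$. Hence $\ker\sigma\subset\ker\phi$. $\square$

## 5. Proof of Theorem B

The map $a\mapsto a'$ is a derivation $A\to A_\infty$, so it factors through $\Omega$. Since $d\mathfrak n\subset\mathfrak n\Omega$, the ideal $\mathfrak nA_\infty$ is differential. It is nilpotent because $\mathfrak n$ is.

Under any differential homomorphism, its image generates a nilpotent differential ideal. A prime differential algebra has no such ideal except zero. Theorem A therefore implies:

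$(*)$ *If $\theta:A\to G$ is any homomorphism to a positively graded algebra, then $\theta_\infty:A_\infty\to G_\infty$ kills $\mathfrak nA_\infty$. In particular, $\theta(\mathfrak n)=0$.*

Let $f,g\in A_\infty\setminus\mathfrak nA_\infty$. Choose $w$ at least as large as every weight occurring in $f$ or $g$, and put
$$B=A_\infty/(A_\infty)_{>w}.$$
This is a fat point, graded by weight, with weight zero part $A$. The images of $f$ and $g$ do not lie in $\mathfrak nB$, because $\mathfrak nA_\infty$ is homogeneous for weight.

Apply Lemma 3.1 to $M=B/\mathfrak nB$. For large $i$, the map of fat points
$$\phi:B\to E_i\otimes_AB,\qquad b\mapsto1\otimes b,$$
has kernel contained in $\mathfrak nB$. The homomorphism sending a homogeneous element $b$ to $t^{\operatorname{wt}b}\phi(b)$ is a homotopy between $\phi$ and the composite
$$B\to A\xrightarrow{\phi_i}E_i\to E_i\otimes_AB.$$
So $\phi$ is null-homotopic. Lemma 4.1 gives a positively graded fat point $G$ and a homomorphism
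$$\sigma:B\to G,\qquad\ker\sigma\subset\mathfrak nB.\tag{9}$$
We also regard $\sigma$ as a map on $A_\infty$. Then $\sigma(f)$ and $\sigma(g)$ are nonzero.

The algebra $G[u]$ is positively graded, with $\deg u=1$. Define a homomorphism
$$\theta:A\to G[u],\qquad\theta(a)=\sum_{j\ge0}\sigma(a^{(j)})u^j/j!.$$
The sum is finite. The identity of $G[u]$ extends to a differential homomorphism $G[u]_\infty\to(G[u],d/du)$. The composite
$$A_\infty\xrightarrow{\theta_\infty}G[u]_\infty\to G[u]\xrightarrow{u=0}G$$
sends $a^{(j)}$ to $\sigma(a^{(j)})$, so it equals $\sigma$. Thus $\theta_\infty(f)$ and $\theta_\infty(g)$ are nonzero.

By Theorem A, $\theta_\infty(f^{(N)}g)\ne0$ for some $N$. By $(*)$, it follows that $f^{(N)}g\notin\mathfrak nA_\infty$. Hence $A_\infty/\mathfrak nA_\infty$ is prime.

The equivalence of conditions 1, 2 and 3 is now immediate. Condition 4 implies 3 by $(*)$. Condition 3 implies 4 by (9) with $w=0$. $\square$

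## 6. Proof of Theorem C

Let $A=\mathcal O_{X,x}$, and let $k'$ be an algebraic closure of its residue field. The point $x$ determines a $k'$-point of the reduced scheme $X_{k'}$. Its local ring $A'$ is faithfully flat over $A$. The arc algebra of $A'$ over $k'$ is $A'\otimes_AA_\infty$, which contains $A_\infty$. We may therefore assume that $k$ is algebraically closed and $A/\mathfrak m=k$. We may also assume $\dim A>0$, since otherwise $A=k$.

Let $f,g\in A_\infty$ be nonzero, with all weights at most $w$. Each weight component of $A_\infty$ is a finitely generated $A$-module. By Krull's intersection theorem, $f,g\notin\mathfrak m^jA_\infty$ for some $j$.

The completion $\hat A$ is reduced because $A$ is excellent. Its punctured spectrum is Jacobson, so the primes $\mathfrak p$ with $\dim\hat A/\mathfrak p=1$ have zero intersection. Each such quotient embeds in its normalization $k[[t]]$. Hence the homomorphisms $\hat A\to k[t]/(t^l)$, for varying $l$, have zero common kernel.

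Chevalley's lemma says that, in a complete Noetherian local ring, a downward directed family of ideals with zero intersection has a member inside any given power of the maximal ideal. So there are finitely many homomorphisms $A\to k[t]/(t^{l_i})$ whose common kernel lies in $\mathfrak m^j$.

Choose $l\ge j+w$ with $l\ge l_i$ for all $i$, and put $\bar A=A/\mathfrak m^l$. These homomorphisms factor through $\bar A$. By $(*)$, we have $\mathfrak n(\bar A)\subset\mathfrak m^j\bar A$. The kernel of
$$A_\infty\to\bar A_\infty/\mathfrak n(\bar A)\bar A_\infty$$
is therefore contained in $\mathfrak m^jA_\infty+[\mathfrak m^l]$.

For $i\le w$, the $i$-th derivative of an element of $\mathfrak m^l$ lies in $\mathfrak m^{l-i}A_\infty\subset\mathfrak m^jA_\infty$. So in weights at most $w$, the kernel lies in $\mathfrak m^jA_\infty$. Thus $f$ and $g$ have nonzero images in an algebra that is prime by Theorem B. It follows that $f^{(N)}g\ne0$ for some $N$. $\square$

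## 7. Consequences

The first corollary extends both primeness theorems of [P] to every fat point.

**Corollary 7.1.** *Let $A\ne k$ be a fat point, and let $\mathcal N$ be the maximal ideal of $V=A_\infty/\mathfrak nA_\infty$. Then $\mathcal N$ is a nonzero prime differential nilalgebra without unit. The ring of differential operators $\mathcal N[\partial]$ is prime and locally nilpotent.*

*Proof.* Since $\Omega/\mathfrak m\Omega=\mathfrak m/\mathfrak m^2$, we have $\mathfrak n\subset\mathfrak m^2$, so $\mathcal N\ne0$. Choose generators $x_i$ of $\mathfrak m$. In characteristic zero the nilradical is a differential ideal, so all $x_i^{(j)}$ are nilpotent. Thus $\mathcal N$ is nil, and it is prime by Theorem B.

As in [P], the leading coefficients of a nonzero ideal of $V[\partial]$, together with zero, form a nonzero differential ideal of $V$. Hence $V[\partial]$ is a prime ring, and so is its nonzero ideal $\mathcal N[\partial]$.

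Fix finitely many elements of $\mathcal N[\partial]$. There is a constant $c\geq1$ such that the coefficients of any product of $N$ of them are combinations of monomials with at least $N$ factors $x_i^{(j)}$ and weight at most $cN$. At least $N/2$ of these factors have $j\le2c$. The finitely many $x_i^{(j)}$ with $j\le2c$ generate a nilpotent ideal. So all such products vanish for large $N$. $\square$

De Fernex, Ein and Ishii [FEI] define the **arc closure** of the zero ideal of a local algebra by
$$(0)^{\rm ac}=\{a\in A:a^{(j)}\in\mathfrak mA_\infty\text{ for all }j\ge0\}.$$
They show that it vanishes exactly when the germ has the *embedded local isomorphism property*, meaning that no proper closed subgerm has the same local jet schemes [FEI, Proposition 5.1].

**Corollary 7.2.** *For every fat point, $(0)^{\rm ac}=\mathfrak n(A)$. Hence a fat point has the embedded local isomorphism property if and only if its arc algebra is prime.*

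*Proof.* Since $\mathfrak nA_\infty$ is differential, $\mathfrak n\subset(0)^{\rm ac}$. Conversely, $(0)^{\rm ac}$ generates a differential ideal inside the nilpotent ideal $\mathfrak mA_\infty$. By Theorem B, this differential ideal lies in $\mathfrak nA_\infty$, whose weight zero part is $\mathfrak n$. $\square$

**Example 7.3.** The obstruction $\mathfrak n$ can be nonzero. We use the classical failure of the Poincaré lemma on singular spaces (compare [Re]). Let
$$F=x^5+y^5+x^3y^3,\qquad A=k[x,y]\big/\bigl((F_x,F_y)+(x,y)^7\bigr).$$
Consider the functional $\sum c_{ij}x^iy^j\mapsto5c_{33}-3c_{50}-3c_{05}$. Among monomial multiples of $F_x$ and $F_y$, only
$$xF_x=5x^5+3x^3y^3\quad\text{and}\quad yF_y=5y^5+3x^3y^3$$
involve these three coefficients. The functional kills both, and it takes the value $-1$ on $F$. So $F\ne0$ in $A$.

On the other hand, $dF=0$, and $F'=F_xx'+F_yy'=0$ in $A_\infty$. Therefore $FA_\infty$ is a nonzero differential ideal of square zero, and $0\ne F\in(0)^{\rm ac}$.

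This example answers [FEI, Problem 5.6] negatively in characteristic zero. It contradicts [Ma, Theorem 5.1], which asserts that arc closure is trivial for Noetherian local algebras with separable residue field. The verification above uses none of our theorems. The gap appears to be in the comparison lemma of [Ma, §4]. That lemma applies the universal property of arcs to a quotient of a power series ring, and such a quotient need not be a power series ring.

**Corollary 7.4.** *Let $F\in\mathbb C\{x_1,\dots,x_n\}$ be a convergent power series with $F(0)=0$ and an isolated critical point at $0$. The arc algebra of its Milnor algebra is prime if and only if $F$ is weighted homogeneous in suitable local coordinates.*

*Proof.* In the weighted homogeneous case the Milnor algebra is positively graded, so Theorem A applies. Conversely, the class of $F$ in the Milnor algebra has zero differential, so it lies in $\mathfrak n$. If the arc algebra is prime, $F$ therefore belongs to its Jacobian ideal. By Saito's theorem [Sa], this implies that $F$ is weighted homogeneous in suitable coordinates. $\square$
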